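\documentclass[a4paper,12pt]{amsart}

\usepackage[includeheadfoot]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\kx}{\Bbbk^{\times}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\chara}{char}

\title{Gauss maps of toric varieties as orbit maps}
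\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Furukawa and Ito which describes the Gauss map of a projective toric variety, not necessarily normal, in any characteristic.
  The variety, the image of its Gauss map, and the components of the fibers are torus orbits up to closure, and one elementary lemma identifies all three.
  As applications, we shorten the proofs of their developability criterion and of their theorem on joins in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an algebraically closed field $\kk$ of any characteristic.
Assigning to a smooth point of a projective variety $X \subset \PP^N$ of dimension $n$ its embedded tangent space, we obtain the \emph{Gauss map}
\[
  \gamma : X \dashrightarrow \Gr(n,\PP^N).
\]
Its general fibers are open subsets of linear spaces when $\chara\kk = 0$ (P.~Griffiths and J.~Harris \cite{GH}, F.~L.~Zak \cite{Zak}).
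When $\chara\kk>0$, the map may be inseparable (A.~H.~Wallace \cite{Wallace}), and its fibers may be non-linear (S.~Fukasawa \cite{Fukasawa}).
The \emph{Gauss defect} $\delta_\gamma(X)$ is the dimension of a general fiber.

\vspace{2mm}
Our subject is the toric case, for which we keep the notation of \cite{FI}.
A lattice $M \simeq \Z^n$ determines the torus $T_M = \Spec\kk[M]$, where $\kk[M] = \bigoplus_{u\in M}\kk z^u$.
The points $t$ of $T_M$ are the homomorphisms $M \to \kx$, which we write as $u \mapsto t^u$.
For a non-empty finite set $S \subset M$, let $X_S$ be the closure of the image of
\[
  \varphi_S : T_M \to \PP^{\#S-1} \ : \ t \mapsto [\,t^s\,]_{s\in S}.
\]
We write $\lin{S-S}$ for the subgroup generated by the differences of elements of $S$, and $\Aff_\kk(S)$ for the affine span of the image of $S$ in $M_\kk = M\otimes_\Z\kk$.
Two projective varieties are \emph{projectively equivalent} if they coincide after linear embeddings of their ambient spaces into a common projective space.

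The following is the main theorem of K.~Furukawa and A.~Ito.

\begin{thm}[{\cite[Theorem 1.1]{FI}}]\label{thm:main}
  Let $M$ be a lattice of rank $n$, and let $A \subset M$ be a set of $N+1$ elements which spans $M$ as an affine lattice, that is, $\lin{A-A}=M$.
  Put
  \[
    B := \Big\{\, \sum_{u\in I} u \ \Big|\ I \subset A,\ \#I = n+1,\ \Aff_\kk(I) = M_\kk \,\Big\},
  \]
  and denote by $\pi$ the quotient map $M \to M' := M/(\lin{B-B}_\R\cap M)$.
  Then the Gauss map $\gamma$ of $X_A \subset \PP^N$ has the following properties.
  \begin{enumerate}
  \item\label{item:image}
    In the Pl\"ucker embedding, $\overline{\gamma(X_A)}$ is projectively equivalent to $X_B$.
  \item\label{item:map}
    Under this equivalence, $\gamma$ restricts on $T_M \subset X_A$ to the surjection $T_M \twoheadrightarrow T_{\lin{B-B}} \subset X_B$ given by $\lin{B-B}\subset M$.
  \item\label{item:fiber}
    Every irreducible component $F$ of every fiber of $\gamma|_{T_M}$, taken with its reduced structure, is a coset of the subtorus $T_{M'}\subset T_M$ given by $\pi$.
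    Its closure $\overline F \subset X_A$ is projectively equivalent to $X_{\pi(A)}$.
  \end{enumerate}
  Consequently $\delta_\gamma(X_A) = \rk M' = n - \rk\lin{B-B}$.
\end{thm}

The proof in \cite{FI} is a computation in coordinates.
It writes down the Jacobian matrix of $\varphi_A$ at a variable point, rescales it, and takes its minors \cite[Lemmas 3.2 and 3.3]{FI}.
It then builds one linear embedding for the image and another for the fibers \cite[\S3 and Lemma 2.1]{FI}.
The components of the fibers are found by factoring $\gamma|_{T_M}$ through an intermediate torus, using elementary divisors \cite[Lemma 2.2 and Claim 3.4]{FI}.
The only other proof we know is that of S.~Di~Rocco, K.~Jabbusch, and A.~Lundman \cite[Theorem 4.3]{DJL}, who carry the same steps over to Gauss maps of higher order.

We use instead that $\gamma$ commutes with the torus action.
It is therefore determined by a single tangent space, namely the space $L$ of affine functions on $A$, and its fibers are the cosets of the stabilizer of $L$.
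The three toric varieties in the theorem then come from three vectors in the same way:
\[
  \begin{array}{c|c|c|c}
    \text{orbit closure} & \text{torus} & \text{vector} & \text{weights of the vector} \\ \hline
    \rule{0pt}{3ex} X_A & T_M & \text{the constant function } \one \text{ on } A & A \\
    \overline{\gamma(X_A)} & T_M & \text{the Pl\"ucker vector } \omega \text{ of } L & B \\
    \overline F & T_{M'} & \text{a translate } t\cdot\one & \pi(A)
  \end{array}
\]
One lemma handles all three rows, and also proves the description of the dense torus which is taken as known in \cite{FI}.
The Jacobian matrix, the two constructions of embeddings, the elementary divisors, and the intermediate torus are no longer needed.
Of the computation in \cite{FI} we retain only the observation that a Pl\"ucker coordinate is non-zero exactly for an affine basis.

\begin{ex}
  For $A=\{0,1,3\}\subset\Z$, the curve $X_A \subset \PP^2$ is a cuspidal cubic.
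  Let $e_0,e_1,e_3$ be the standard basis of the space of functions on $A$. Then
  \[
    \omega = (e_0+e_1+e_3)\wedge(e_1+3e_3) = e_0\wedge e_1 + 3\,e_0\wedge e_3 + 2\,e_1\wedge e_3 ,
  \]
  and the three terms have weights $1,3,4$.
  If $\chara\kk\neq 2,3$, then $B=\{1,3,4\}$ and $\gamma$ is birational.
  In characteristic $2$ (resp.\ $3$) one term disappears, $B$ is $\{1,3\}$ (resp.\ $\{1,4\}$), and $\gamma$ is the map $t\mapsto t^2$ (resp.\ $t \mapsto t^3$) to a line.
\end{ex}

The ingredients are classical, and what we contribute is the reduction of the whole theorem to them.
For orbit closures in terms of weights, see \cite[Ch.~5, \S1]{GKZ}.
The link between torus orbits in Grassmannians, bases of matroids, and direct sum decompositions goes back to \cite{GGMS}, \cite{GS}.
Working at the identity of the torus is usual for dual varieties and jets (see \cite{FI2}, \cite[\S2.3]{DJL}).
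The affine counterpart of $B$ defines the logarithmic Jacobian ideal of G.~Gonz\'alez-Sprinberg, whose blow-up is the Nash blow-up (see \cite{GT}, and \cite{DJN} for positive characteristic).
No result of these works is used in our proofs.

The vector $\omega$ also leads quickly to the developability criterion \cite[Proposition 4.1]{FI}, and so to the following result.

\begin{cor}[{\cite[Corollary 1.3]{FI}}]\label{cor:join}
  Let $A$ be as in Theorem~\ref{thm:main}, and suppose $\chara\kk=0$.
  Then $X_A$ is the join of $\delta_\gamma(X_A)+1$ pairwise disjoint, torus invariant, closed subvarieties of $X_A$.
\end{cor}

Section~\ref{sec:prelim} contains the lemma on orbits, and Section~\ref{sec:structure} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:degenerate}, which is not needed for that proof, treats the criterion and Corollary~\ref{cor:join}.

\section{Preliminary on torus orbits}
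\label{sec:prelim}

Let $W=\bigoplus_{s\in M}W_s$ be a finite-dimensional vector space on which $t\in T_M$ acts by the scalar $t^s$ on $W_s$, and let $\PP(W)$ be its space of lines.
The set of \emph{weights} of a vector $w=\sum_s w_s$, where $w_s\in W_s$, is $\wt(w):=\{\,s \mid w_s\neq 0\,\}$.
If $w$ is expanded in a basis of weight vectors, $\wt(w)$ consists of the weights of the basis vectors which occur with non-zero coefficient.

\begin{lem}\label{lem:orbit}
  Let $0\neq w\in W$ and $S=\wt(w)$.
  The orbit map $t\mapsto[t\cdot w]$ is the composite
  \[
    T_M \twoheadrightarrow T_{\lin{S-S}} \subset X_S \hookrightarrow \PP(W)
  \]
  of the surjection given by $\lin{S-S}\subset M$, an open immersion, and the restriction of a linear embedding of $\PP^{\#S-1}$.
  Thus the closure of the orbit is projectively equivalent to $X_S$.
\end{lem}

\begin{proof}
  The vectors $w_s$ $(s\in S)$ are a basis of their span, and $t\cdot w=\sum_{s \in S} t^s w_s$.
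  In this basis the orbit map is $\varphi_S$.
  It lands in the affine open set $U \subset \PP^{\#S-1}$ where no coordinate vanishes.
  The ring $\kk[U]$ is generated by the ratios of the coordinates, which pull back to the monomials $z^{s-s'}$.
  So the image of $\kk[U]\to\kk[M]$ is $\kk[\lin{S-S}]$, which means $X_S\cap U=T_{\lin{S-S}}$.
  Finally, every homomorphism $\lin{S-S}\to\kx$ extends to $M$, because $\kx$ is divisible.
\end{proof}

\section{Structure of Gauss maps}
\label{sec:structure}

Let $V=\kk^A$ be the space of functions on $A$, with standard basis $(e_u)_{u\in A}$ and action $t\cdot e_u=t^ue_u$.
Then $\varphi_A$ is the orbit map of the constant function $\one=\sum_u e_u$ in $\PP^N=\PP(V)$.
By Lemma~\ref{lem:orbit}, it identifies $T_M$ with an open subset of $X_A$.

Since $\Aff_\kk(A)=M_\kk$, restriction to $A$ identifies the affine functions on $M_\kk$ with a subspace $L\subset V$ of dimension $n+1$.
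Let $\omega\in\bigwedge^{n+1}V$ be the wedge product of a basis of $L$.

\begin{lem}\label{lem:gauss}
  In the Pl\"ucker embedding, $\gamma(t)=[t\cdot\omega]$ for all $t\in T_M$. Moreover, $\wt(\omega)=B$.
\end{lem}

\begin{proof}
  The tangent vectors to $T_M$ at the identity are the derivations $z^u\mapsto\ell(u)$ with $\ell\in\Hom(M,\kk)$.
  The derivative of $t\mapsto t\cdot\one$ along such a vector is $\ell|_A$.
  As $\varphi_A$ is an open immersion into $X_A$, the embedded tangent space at $[\one]$ is spanned by $\one$ and these functions, so it is $\PP(L)$.
  Each $t \in T_M$ acts linearly and preserves $X_A$.
  Hence $\gamma(t)=\PP(t\cdot L)$, whose Pl\"ucker point is $[t\cdot\omega]$.

  The space $\bigwedge^{n+1}V$ has the basis $e_I=\bigwedge_{u\in I}e_u$, where $I\subset A$ has $n+1$ elements (in some fixed order), and $e_I$ has weight $\sum_{u\in I}u$.
  The coefficient of $e_I$ in $\omega$ is the determinant of the restriction map $L\to\kk^I$.
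  It is non-zero exactly when no non-zero affine function vanishes on $I$, that is, when $\Aff_\kk(I)=M_\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:gauss}, and since $T_M$ is dense in $X_A$, assertions \eqref{item:image} and \eqref{item:map} are Lemma~\ref{lem:orbit} for $w=\omega$.

  By \eqref{item:map}, the fibers of $\gamma|_{T_M}$ are, as sets, the cosets of the group $H$ of homomorphisms $M\to\kx$ which are trivial on $\lin{B-B}$.
  The subtorus $T_{M'}$ consists of those which are trivial on $\ker\pi$.
  It has finite index in $H$, since $H/T_{M'}$ embeds in $\Hom(\ker\pi/\lin{B-B},\kx)$ and $\ker\pi/\lin{B-B}$ is finite.
  So a fiber is a finite disjoint union of cosets of $T_{M'}$.
  These are closed and irreducible, hence they are its components.

  A component $F=tT_{M'}$ is the $T_{M'}$-orbit of $[t\cdot\one]$.
  Every $e_u$ occurs in $t\cdot\one$ and has weight $\pi(u)$ for $T_{M'}$, so the set of weights of $t\cdot\one$ is $\pi(A)$.
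  Lemma~\ref{lem:orbit} for $T_{M'}$ and $w=t\cdot\one$ now gives \eqref{item:fiber}.
  Lastly, $\delta_\gamma(X_A)=n-\dim X_B=n-\rk\lin{B-B}=\rk M'$.
\end{proof}

\section{Degenerate Gauss maps}
\label{sec:degenerate}

We keep the notation of Section~\ref{sec:structure}.

\subsection{Developability criterion}

When $M/K$ is free, the next statement is \cite[Proposition 4.1]{FI}, which is proved there by exchanging elements of affine bases.

\begin{prop}\label{prop:criterion}
  Let $K$ be any subgroup of $M$, and let $A_0,\dots,A_l$ be the non-empty intersections of $A$ with the cosets of $K$.
  Then $\lin{B-B}\subset K$ if and only if
  \begin{equation}\label{eq:criterion}
    \sum_{j=0}^l \dim\Aff_\kk(A_j)=n-l .
  \end{equation}
\end{prop}

\begin{proof}
  Grade $V$ and its exterior algebra by $M/K$, giving $e_u$ the degree $u+K$.
  The projection $L_j$ of $L$ to the graded piece $\kk^{A_j}$ has dimension $\dim\Aff_\kk(A_j)+1$, and $L\subset\bigoplus_jL_j$.
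  Thus \eqref{eq:criterion} says that $L=\bigoplus_jL_j$, that is, that $L$ is a graded subspace.
  Since $\wt(\omega)=B$, the inclusion $\lin{B-B}\subset K$ says that $\omega$ is homogeneous.

  If $L$ is graded, it has a homogeneous basis, so $\omega$ is homogeneous.
  If $\omega$ is homogeneous, then $L=\{\,v\in V \mid v\wedge\omega=0\,\}$ is the kernel of a homogeneous map, so it is graded.
\end{proof}

\subsection{Joins}

The \emph{join} of projective varieties $X_0,\dots,X_l\subset\PP(V)$ is the variety whose affine cone is the closure of the sum of their affine cones.
It is irreducible, contains each $X_j$, and has dimension at most $l+\sum_j\dim X_j$.

\begin{proof}[Proof of Corollary~\ref{cor:join}]
  Let $A_0,\dots,A_l$ be the partition of $A$ given by $K=\ker\pi$, and put $d_j=\rk\lin{A_j-A_j}$.
  In characteristic zero $d_j=\dim\Aff_\kk(A_j)$, so $\sum_jd_j=n-l$ by Proposition~\ref{prop:criterion}.

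  Let $X_j\subset\PP(\kk^{A_j})$ be the closure of the $T_M$-orbit of $[\one_j]$, where $\one_j=\sum_{u\in A_j}e_u$.
  These varieties are invariant and pairwise disjoint, and $\dim X_j=d_j$ by Lemma~\ref{lem:orbit}.
  Their join has dimension at most $n$, and it contains $X_A$ because $t\cdot\one=\sum_jt\cdot\one_j$.
  Hence it equals $X_A$.

  It remains to see that $l=\delta_\gamma(X_A)$.
  The $l+1$ points of $\pi(A)$ span $M'$ affinely, so $\delta_\gamma(X_A)=\rk M'\leq l$.
  Conversely, the subgroup $K'=\sum_j\lin{A_j-A_j}$ of $K$ gives the same partition of $A$.
  Proposition~\ref{prop:criterion} then shows $\lin{B-B}\subset K'$, whence $n-\delta_\gamma(X_A)\leq\rk K'\leq n-l$.
\end{proof}

\end{document}
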